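\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\homm}{Hom}
\DeclareMathOperator{\gl}{GL}
\DeclareMathOperator{\gsl}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\id}{Id}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\gext}{G\text{-}\ext}
\newcommand{\lotimes}{\otimes^{\mathbf L}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
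\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Derived McKay correspondence via\\ orthogonality near the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Logvinenko proved that a family of $G$-constellations on a proper birational
model $Y$ of $\C^n/G$ defines an equivalence $D(Y)\to D^G(\C^n)$ if, for each
$k$, the pairs of distinct points with non-zero $\ext^k$ have codimension at
least $n+1-2k$. For projective $Y$ we lower this bound to $n-2k$ on every
component which misses the diagonal. For abelian $G\subset\gsl_3(\C)$ we remove
the orthogonality hypothesis altogether: on any crepant resolution, projective
or not, it is enough that the constellations be indecomposable. Examples show
that on the components which meet the diagonal no single bound can be lowered,
in any dimension.
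\end{abstract}

\section{Introduction}\label{sec-intro}

Let $G$ be a finite subgroup of $\gsl_n(\C)$. When $n=2$ the McKay
correspondence matches the non-trivial irreducible representations of $G$ with
the exceptional curves on the minimal resolution of $\C^2/G$. Reid \cite{Rei}
conjectured that in every dimension a crepant resolution $Y$ of $X=\C^n/G$ admits
an equivalence of bounded derived categories
\begin{align}\label{eqn-mckay}
D(Y)\xrightarrow{\sim}D^G(\C^n).
\end{align}
The main cases in which this is known are:
\begin{enumerate}
\item $n\le 3$ and $Y$ projective over $X$ (\cite{BKR}, \cite{CI}, \cite{Yam2});
\item $G$ abelian and $Y$ projective over $X$ (\cite{Kaw});
\item $G$ symplectic (\cite{BK}).
\end{enumerate}

The direct way to construct \eqref{eqn-mckay} is from a \emph{gnat-family} $\cF$
on a variety $Y$. This is a coherent $G$-sheaf on $Y\times\C^n$, flat over $Y$,
each fibre $\cF_y$ of which is supported on one orbit and has the regular
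representation as its space of sections. Taking supports gives the Hilbert--Chow
morphism $\pi\colon Y\to X$, which we always assume to be proper and birational.
Let $\Phi\colon D(Y)\to D^G(\C^n)$ be the integral transform with kernel $\cF$,
let $\Delta$ be the diagonal, and set
\begin{align*}
N_k=\overline{\{(y_1,y_2)\in Y\times Y\setminus\Delta\;|\;
\gext^k(\cF_{y_1},\cF_{y_2})\neq0\}}.
\end{align*}
The criterion of Bondal and Orlov \cite{BO}, like its later extensions
\cite{LP}, \cite{HP}, asks for all the $N_k$ to be empty. Bridgeland, King and
Reid \cite{BKR} used the Intersection Theorem to replace this, for $G$-Hilbert
schemes, by $\dim Y\times_XY\le n+1$. Logvinenko (\cite{Log}, Theorem 1) extended
their argument and showed that $\Phi$ is an equivalence as soon as
\begin{align}\label{eqn-log}
\codim N_k\ge n+1-2k\quad\text{for all }k.
\end{align}
To our knowledge these bounds have not been lowered in the literature. They are
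the limit of the Intersection Theorem, which does not exclude a component of $N_k$
of codimension $n-2k$. We show that there is nevertheless a global obstruction to
all such components missing the diagonal.

\begin{theorem}\label{thm-main}
Let $G$ be a finite subgroup of $\gsl_n(\C)$ and let $\cF$ be a gnat-family on a
variety $Y$ whose Hilbert--Chow morphism is birational and projective. Suppose that
for every $k$:
\begin{enumerate}
\item[\rm(A)] each irreducible component of $N_k$ which meets $\Delta$ has
codimension at least $n+1-2k$;
\item[\rm(B)] $\codim N_k\ge n-2k$.
\end{enumerate}
Then $Y$ is a crepant resolution and $\Phi$ is an equivalence.
\end{theorem}

Near the diagonal our proof follows \cite{BKR} and \cite{Log}. Away from it we
represent the identity of the higher cohomology of the endomorphism bundle of the
family by a correspondence with no fixed points. The Lefschetz formula and
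Batyrev's cohomological McKay correspondence \cite{Bat} then force the
off-diagonal part of the $\ext$ complex to have zero Hilbert polynomial. Condition
(B) prevents any cancellation in its leading coefficient.

On a crepant resolution, (A) can be tested on one constellation at a time:

\begin{corollary}\label{cor-fibre}
Let $\cF$ be a gnat-family on a projective crepant resolution $Y$ with
$\dim Y\times_XY\le n+2k$. Then $\Phi$ is an equivalence if and only if
$N_j=\emptyset$ for all $j<k$ and $\dim\gext^k(\cF_y,\cF_y)=\binom nk$ for all
$y\in Y$.
\end{corollary}

In dimension three, \cite{Log}, Corollary 1, tests every exceptional surface
against every exceptional surface and against curves. Call $\cF_y$ \emph{simple} if
its only endomorphisms are scalars. Theorem \ref{thm-main} gives:

\begin{corollary}\label{cor-three}
Let $n=3$ and let $\pi$ be projective. Suppose that the fibres of $\cF$ are simple
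and pairwise non-isomorphic. Suppose also that for any two disjoint irreducible
surfaces $E,E'$ in a fibre of $\pi$ there are $y\in E$ and $y'\in E'$ with
$G\text{-}\homm(\cF_y,\cF_{y'})=0$. Then $\Phi$ is an equivalence.
\end{corollary}

One would like to need no orthogonality at all. For abelian $G$, Yamagishi
(\cite{Yam1}, \S5) asked whether every gnat-family of indecomposable constellations
on a crepant resolution defines an equivalence. In Section \ref{sec-three} we prove
this for $n=3$ by a winding number argument, which does not need projectivity.

\begin{theorem}\label{thm-three}
Let $G\subset\gsl_3(\C)$ be abelian and let $\cF$ be a gnat-family on a variety $Y$
whose Hilbert--Chow morphism is birational and proper. The following are equivalent:
\begin{enumerate}
\item[\rm(1)] $\Phi$ is an equivalence;
\item[\rm(2)] the fibres of $\cF$ are indecomposable and pairwise non-isomorphic;
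\item[\rm(3)] $Y$ is a crepant resolution and the fibres of $\cF$ are indecomposable.
\end{enumerate}
\end{theorem}

Nothing as strong holds in higher dimensions. The inequality $\codim N_k\ge2$ is
automatic, so the $k$-th condition in (A) has content only when $n\ge2k+2$. In
Section \ref{sec-examples} we show that throughout this range it cannot be relaxed,
even if all the other inequalities \eqref{eqn-log} are kept.

\begin{theorem}\label{thm-sharp}
Let $k\ge0$ and $n\ge2k+2$. There are an abelian $G\subset\gsl_n(\C)$, a projective
crepant resolution $Y$ with $\dim Y\times_XY=n+2k$, and a gnat-family $\cF$ on $Y$
such that
\[
N_j=\emptyset\ \text{ for }j<k,\qquad \codim N_k=n-2k.
\]
Thus {\rm(B)} holds and \eqref{eqn-log} holds in every degree but $k$, yet $\Phi$ is
not an equivalence. If $k\ge1$, the fibres of $\cF$ are $\theta$-stable for some
generic $\theta$. If $k\ge2$, then $Y$ is the whole moduli scheme $M_\theta$ and
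$\cF$ is its universal family.
\end{theorem}

Two points remain unsettled. We do not know whether (A) alone implies that $\Phi$ is
an equivalence. Nor do we know, outside the setting of Theorem \ref{thm-three},
whether projectivity can be dropped from Theorem \ref{thm-main}.

\section{The Ext complex of a family}\label{sec-complex}

A variety is an integral separated scheme of finite type over $\C$. Let $V=\C^n$,
with basis $e_1,\dots,e_n$ and coordinates $x_1,\dots,x_n$. Since we shall pass to
slices, in this section and the next we allow $X$ to be any non-empty affine open
subset of $V/G$. Let $R$ be the ring of functions on its preimage in $V$ and let
$\Lambda=R\rtimes G$. We treat $G$-sheaves as $\Lambda$-modules. The locus
$X_0\subset X$ of free orbits has complement of codimension at least $2$.

\subsection{The complex}

We view $\cF$ as a vector bundle $\cV$ of rank $|G|$ on $Y$ with an action of
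$\Lambda$, and put $\cE=\cE nd(\cV)$. As $Y$ is reduced, $R^G$ acts through $\pi^*$.
Over $X_0$ the algebra $\Lambda$ is the endomorphism algebra of $R$, so there $\cV$
is locally isomorphic to $\pi^*R$. The functor $\Phi$ and its left adjoint are
\[
\Phi(K)=\RG(Y,\cV\otimes K),\qquad \Psi(A)=\cV^\vee\lotimes_\Lambda A .
\]
Hence $\Phi\Psi=\RG(\cE)\lotimes_\Lambda-$, and the unit of the adjunction is induced
by $\Lambda\to\RG(\cE)$.

For a sheaf of $\Lambda$-bimodules $\cM$ define a complex in degrees $0,\dots,n$ by
\begin{align*}
\mathrm K(\cM)=\Big(\cM\otimes{\textstyle\bigwedge^\bullet}V\Big)^G,\qquad
d(m\otimes w)=\sum_i(x_im-mx_i)\otimes e_i\wedge w,
\end{align*}
where $G$ acts on $\cM$ by conjugation. On $Y\times Y$ put
\[
\cH=\cH om(p_1^*\cV,p_2^*\cV),\qquad P=\mathrm K(\cH),\qquad Q=P^\vee .
\]
The Koszul resolution of the diagonal of $V$ shows that
\begin{align}\label{eqn-fibre}
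H^k(P|_{(y_1,y_2)})=\gext^k(\cF_{y_1},\cF_{y_2})
\end{align}
and that $Q$ is the kernel of $\Psi\Phi$. The identity of $\cV$ is a nowhere
vanishing cocycle of $P|_\Delta$. It gives a map $\epsilon\colon Q\to\cO_\Delta$,
surjective on $\cH^0$, which induces the counit. Over any open subset of $X_0$ above
which $\pi$ is an isomorphism, $\epsilon$ is a quasi-isomorphism. Finally, let
$\sigma$ exchange the factors of $Y\times Y$. As $G$ acts trivially on $\bigwedge^nV$,
\begin{align}\label{eqn-dual}
Q\simeq\sigma^*P[n].
\end{align}

Each $N_k$ lies in $Y\times_XY$. It also lies in the square of the exceptional locus
of $\pi$, so $\codim N_k\ge2$.

We need the Intersection Theorem only in its Cohen--Macaulay case. This follows from
the Acyclicity Lemma of \cite{PS} and the Auslander--Buchsbaum formula; compare
\cite{Log}, Theorem 2.

\begin{lemma}\label{lem-acyclic}
Let $T$ be a bounded complex of vector bundles on a Cohen--Macaulay variety.
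\begin{enumerate}
\item[\rm(1)] If $T$ has length $c$ and is exact outside codimension $c$, then it
resolves its top cohomology sheaf. This sheaf is zero or Cohen--Macaulay of pure
codimension $c$.
\item[\rm(2)] Let $W$ be an irreducible component of $\supp T$, of codimension $c$. Let
$l$ and $m$ be the least and greatest degrees in which the fibre of $T$ at a general
point of $W$ has cohomology. Then $m-l\ge c$. If equality holds, then at the generic
point of $W$ the only cohomology sheaf of $T$ is in degree $m$.
\end{enumerate}
\end{lemma}

If $W\neq\Delta$ is a component of $\supp P$ and $l,m$ are as in (2) for $T=P$, then
\eqref{eqn-fibre} and \eqref{eqn-dual} give
\begin{align}\label{eqn-range}
W\subset N_l,\qquad \sigma(W)\subset N_{n-m}.
\end{align}

\subsection{Splitting off the diagonal}

On a crepant resolution we always trivialise $\omega_Y$ by
$dx_1\wedge\dots\wedge dx_n$.

\begin{proposition}\label{prop-split}
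Let $Y$ be a crepant resolution. Then $Q\simeq\cO_\Delta\oplus Q'$ with $\epsilon$ the
first projection. In particular $\Phi$ is faithful. Moreover $H^0(Y,\cE)=\Lambda$, and
$\Phi$ is an equivalence if $H^i(Y,\cE)=0$ for all $i>0$.
\end{proposition}

\begin{proof}
We have $\cO_\Delta^\vee\simeq\cO_\Delta[-n]$. By \eqref{eqn-dual} the dual of
$\epsilon$ is therefore a map $\epsilon'\colon\cO_\Delta\to Q$. The composite
$\epsilon\epsilon'$ is a function on $Y$, hence on $X$. It has no zeroes on $X_0$, so it
is a unit. Thus $\epsilon$ splits, and a right adjoint with split counit is faithful.

The $R^G$-module $H^0(\cE)$ is torsion-free, contains the reflexive module $\Lambda$
and agrees with it over $X_0$. So the two are equal. If the higher cohomology vanishes,
the unit is an isomorphism. Then the faithful functor $\Phi$ kills the cone of the
counit, so the counit is an isomorphism too.
\end{proof}

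In this situation put $P'=(Q')^\vee$ and let $Z_k$ be the set of points at which the
fibre of $P'$ has non-zero $H^k$. It is closed and contains $N_k$, and by
\eqref{eqn-fibre}
\begin{align}\label{eqn-zk}
(y_1,y_2)\notin Z_k\iff \dim\gext^k(\cF_{y_1},\cF_{y_2})=
\begin{cases}\binom nk& \text{if }y_1=y_2,\\ 0&\text{if }y_1\neq y_2.\end{cases}
\end{align}

The next proof is that of \cite{Log}, Theorem 1, Steps 3 and 4, carried out near
$\Delta$.

\begin{proposition}\label{prop-near}
If $Y$ is normal and {\rm(A)} holds, then $Y$ is a crepant resolution and $\supp Q'$
is disjoint from $\Delta$. Consequently $\supp Q'=\bigcup_kN_k$.
\end{proposition}

\begin{proof}
Let $U\subset Y$ be open and Cohen--Macaulay. Suppose that a component $W\ne\Delta$ of
$\supp P$, of codimension $c$, meets the diagonal of $U$. By (A) and \eqref{eqn-range},
$c\ge n+1-2l$ and $c\ge 2m-n+1$. Hence $c>m-l$, contrary to Lemma \ref{lem-acyclic}(2).
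So near the diagonal of $U$ the complex $Q$ is supported on $\Delta$. By Lemma
\ref{lem-acyclic}(1) it is there a sheaf without embedded points. The surjection
$\epsilon$ is generically injective, so it is an isomorphism near the diagonal of $U$.

First take $U$ to be the smooth locus. Then \eqref{eqn-dual} shows that $\omega_U$ is
trivial. As $X$ has canonical singularities, the pullback of
$dx_1\wedge\dots\wedge dx_n$ is $f$ times a generator of $\omega_U$, for some
$f\in H^0(\cO_U)=H^0(\cO_X)$. This $f$ has no zeroes in codimension one on $X$, so it is
a unit. Therefore $\pi$ is crepant, $Y$ has canonical singularities, and $Y$ is
Cohen--Macaulay (\cite{KM}, Theorem 5.22). Now take $U=Y$. We find that $\cO_\Delta$ is
a perfect complex, so $Y$ is smooth, and that $Q'$ vanishes near $\Delta$.
\end{proof}

\begin{lemma}\label{lem-normal}
Let $\nu\colon Y^\nu\to Y$ be the normalisation. Each of {\rm(A)} and {\rm(B)} passes
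from $\cF$ to $\nu^*\cF$. If $\nu^*\cF$ defines an equivalence, then $\nu$ is an
isomorphism.
\end{lemma}

\begin{proof}
The pairs of distinct points of $Y^\nu$ with the same image form a set of dimension at
most $n-1$. Any component of $N_k(\nu^*\cF)$ not contained in its closure maps finitely
into a component of $N_k(\cF)$, and if the former meets the diagonal then so does the
latter. This proves the first claim. If $\nu^*\cF$ defines an equivalence, its fibres are
pairwise non-isomorphic and its Kodaira--Spencer maps are injective. So the finite map
$\nu$ is injective and unramified, and hence a closed immersion.
\end{proof}

\section{Derived McKay correspondence}\label{sec-main}

\subsection{A Lefschetz formula}

The trace computation below is the classical one behind the holomorphic Lefschetz formula
(\cite{GH}, Chapter 3, \S4; see \cite{Pol} for categorical versions). The work lies in
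constructing the correspondence to which it is applied.

\begin{proposition}\label{prop-lefschetz}
Let $Y$ be a crepant resolution. Suppose that $Z=\supp Q'$ is disjoint from $\Delta$ and
lies in $F\times F$ for a fibre $F$ of $\pi$. Then for $i>0$ the module $H^i(Y,\cE)$ is
finite-dimensional and supported at $\pi(F)$, and it vanishes if $Z$ is empty. Every
direct summand $\cW$ of $\cE$ satisfies
\[
\sum_{i>0}(-1)^i\dim H^i(Y,\cW)=0 .
\]
\end{proposition}

\begin{proof}
\emph{Correspondences.} Choose a smooth compactification $\bar Y$ of $Y$. Let
$\mathcal G$ be a coherent sheaf on a variety $Y'$, and let $S\subset Y\times Y'$ be closed
and proper over $Y'$. Excision, the K\"unneth formula and
$H^n(\bar Y,\omega_{\bar Y})=\C$ give a map
\[
\textstyle\int\colon\ H^{n+i}_S(Y\times Y',p_2^*\mathcal G)=
H^{n+i}_S(\bar Y\times Y',\omega_{\bar Y}\boxtimes\mathcal G)\longrightarrow
H^i(Y',\mathcal G),
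\]
compatible with pullback in $(Y',\mathcal G)$. Identify $\cE$ with $\cE^\vee$ by the trace
form and put $\cM=\cE\boxtimes\cE$. A class $\gamma\in H^n_{Y\times_XY}(\cM)$ then acts on
$H^i(Y,\cE)$ by $\gamma_*(a)=\int\gamma\cup p_1^*a$. The class of the diagonal,
\[
\delta=\id_\cE\in H^0(\cE^\vee\otimes\cE)=\ext^n(\cO_\Delta,\cM)\subset H^n_\Delta(\cM),
\]
acts as the identity.

\emph{The class $\beta$.} Letting $a\boxtimes b$ act by $\psi\mapsto b\psi a$ identifies
$\cM$ with $\cE nd(\cH)=\cH\otimes\cH^\vee$. The factor $\cH$ makes $\cM$ a
$\Lambda$-bimodule, with $\lambda(a\boxtimes b)\mu=a\mu\boxtimes\lambda b$. The complex
$\mathrm K(\cM)=P\otimes\cH^\vee$ is exact outside $\Delta\sqcup Z$. The global section
\[
s=\sum_{g\in G}(g^{-1}\boxtimes g)\otimes e_1\wedge\dots\wedge e_n
\]
of its last term defines a hypercohomology class. Let $\beta$ be its image under
\[
\mathbb H^n(\mathrm K(\cM))=\mathbb H^n_{\Delta\sqcup Z}(\mathrm K(\cM))
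\longrightarrow H^n_{\Delta\sqcup Z}(\cM)=H^n_\Delta(\cM)\oplus H^n_Z(\cM),
\]
where the arrow comes from the projection of $\mathrm K(\cM)$ onto its first term
$\cM^G\subset\cM$. Write $\beta=\beta_\Delta+\beta_Z$.

The same construction applies to the bimodule $\Lambda\boxtimes\Lambda$ on $X\times X$,
whose Koszul complex is exact off the diagonal of $X$. By naturality, the image of $\beta$
in $H^n_{Y\times_XY}(\cM)$ is pulled back from $X\times X$. In particular it is pulled back
from a class on $Y\times X$ with coefficients in $\cE\boxtimes\Lambda$ and support on the
graph of $\pi$. So in degree $i$ the map $\beta_*$ factors through $H^i(X,\Lambda)$. As $X$
is affine,
\begin{align}\label{eqn-beta}
\beta_*=0\quad\text{on }H^i(Y,\cE)\text{ for }i>0 .
\end{align}

\emph{The diagonal part.} We claim that $\beta_\Delta=\pm\delta$. Both classes are sections
of the local cohomology sheaf $\cH^n_\Delta(\cM)$, which has no sections supported on a
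proper closed subset of $\Delta$. So we may compare them \'etale locally over $X_0$. There
$x_1,\dots,x_n$ are coordinates on $Y$. The bundle $\cV$ has a basis indexed by the points
of the orbit, which is permuted freely by $G$ and in which $R$ acts diagonally. This splits
$\cH$ into matrix entries. Near $\Delta$ the off-diagonal entries contribute an exact summand
to $P$. The diagonal entries contribute the Koszul complex of the equations
$u_i=p_2^*x_i-p_1^*x_i$ of $\Delta$. Now $s$ is the operator $\psi\mapsto\sum g\psi g^{-1}$,
and every diagonal entry of this sum is $\tr\psi$. Hence $\beta_\Delta$ is the \v Cech class
$\pm\tau/(u_1\cdots u_n)$, where $\tau(\psi)=\tr(\psi)\id$. In terms of matrix units
$\tau=\sum E_{gh}\boxtimes E_{hg}$, and under the trace form this restricts to $\id_\cE$ on
$\Delta$. The claim follows. Changing the sign of $s$ if necessary, we take
$\beta_\Delta=\delta$.

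\emph{The trace.} By \eqref{eqn-beta}, $\beta_Z$ acts as $-\id$ on $H^i(\cE)$ for $i>0$. So
its component $\kappa\in H^n_Z(\cW^\vee\boxtimes\cW)$ acts as $-\id$ on $H^i(\cW)$ for $i>0$.
The image of $\kappa$ in
\[
H^n_{F\times F}(\cW^\vee\boxtimes\cW)=\bigoplus_i H^{n-i}_F(\cW^\vee)\otimes H^i_F(\cW)
\]
is a finite sum of terms $a'\otimes b$. In each of them $i=\deg b>0$, because
$H^0_F(\cW)=0$. Such a term acts only in degree $i$, by $a\mapsto(-1)^i(\int a'\cup a)\,b$.
Thus $H^i(\cW)$ is spanned by finitely many classes supported on $F$, and it vanishes if $Z$
is empty. Taking traces,
\[
-\sum_{i>0}(-1)^i\dim H^i(\cW)=\sum\int a'\cup b=\int\tr(\kappa|_\Delta).
\]
The last class is supported on $Z\cap\Delta=\emptyset$, so it is zero.
\end{proof}

\subsection{Main results}

We use Batyrev's theorem in the following form (\cite{Bat}, Theorem 8.4): the total dimension
of the rational cohomology of a crepant resolution of $V/G$ is the number of conjugacy classes
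of $G$.

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Lemma \ref{lem-normal} we may assume $Y$ normal. By Proposition \ref{prop-near}, $Y$ is
then a crepant resolution and $Z=\supp Q'=\bigcup N_k$ misses $\Delta$. If $Z$ is empty,
Propositions \ref{prop-lefschetz} and \ref{prop-split} finish the proof. We suppose that it is
not and reach a contradiction in four steps.

\medskip
\emph{Step 1: We may assume that $X$ contains the origin and that $Z\subset F\times F$, where
$F=\pi^{-1}(0)$.}

The image of $Z$ in $X$ is closed. Let $t$ be its dimension, let $T$ be a $t$-dimensional
component of its preimage in $V$, and let $H$ be the stabiliser of a general point $v\in T$.
Then $T\subset V^H$. For a small $H$-invariant affine neighbourhood $V'$ of $v$, the map
$V'/H\to X$ is \'etale and $V\times_{V/G}(V'/H)=G\times^HV'$. Base change therefore turns $\cF$
into a gnat-family for $H$ on a projective crepant resolution of $V'/H$. Pairs of points in one
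fibre keep the same $\ext$ groups. So we may assume that $H=G$.

Choose an invariant linear map $\ell\colon V\to\C^t$ which is dominant on $T$. Let $V_s$ and
$Y_s$ be the fibres of $V$ and $Y$ over a general $s\in\C^t$. Taking a point of $T\cap V_s$ as
origin, we have $G\subset\gsl(V_s)$. By generic smoothness and adjunction, $Y_s$ is a projective
crepant resolution of an open subset of $V_s/G$. It carries the restricted family $\cF_s$. The
components of $\ell$ act by the same scalars on all fibres of $\cF_s$, so for $y_1,y_2\in Y_s$
\[
\gext^\bullet_V(\cF_{y_1},\cF_{y_2})=
\gext^\bullet_{V_s}(\cF_{y_1},\cF_{y_2})\otimes{\textstyle\bigwedge^\bullet}\C^t .
\]
Hence $N_k(\cF_s)$ lies in the fibre of $N_k$ over $s$. This has dimension at most $(n-t)+2k$,
which is (B) for $\cF_s$. The union of the $N_k(\cF_s)$ is the fibre of $Z$ over $s$. It misses
the diagonal, so (A) holds and Proposition \ref{prop-near} applies to $\cF_s$. Its image in
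$V_s/G$ is finite and contains the origin. We replace $\cF$ by $\cF_s$ and shrink $X$ around the
origin.

\medskip
\emph{Step 2: The dimension of $H^\bullet(F,\mathbb Q)$ is the number of irreducible
representations of $G$.}

As $X$ is $\mathbb Q$-factorial and $\pi$ is projective, some effective exceptional divisor
$\sum a_iE_i$ is anti-ample. After scaling the $a_i$, the variety $Y$ is the blow-up of the ideal
$\{f\;|\;\ord_{E_i}f\ge a_i\text{ for all }i\}$. There are only finitely many crepant exceptional
divisors over $V/G$, so each valuation $\ord_{E_i}$ is fixed by the scalar action of $\C^*$. The
same inequalities thus define a homogeneous ideal on the whole of $V/G$. Its blow-up $Y^+$ contains
$Y$ as the preimage of $X$ and is covered by the $\C^*$-translates of $Y$. So $Y^+$ is a crepant
resolution of $V/G$. Because $\C^*$ contracts $V/G$ to the origin, $Y^+$ has the same cohomology as
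$F$, and Batyrev's theorem applies.

\medskip
\emph{Step 3: For all vector bundles $K$ and $\mathcal U$ on $Y$ we have
$\chi(Q'\otimes(K\boxtimes\mathcal U))=0$.}

Let $C$ be the cone of $\Lambda\to\RG(\cE)$. By Propositions \ref{prop-split} and
\ref{prop-lefschetz}, its cohomology consists of finite-dimensional bimodules supported at the
origin. The Grothendieck group of these is the representation ring of $G\times G$. Applying
Proposition \ref{prop-lefschetz} to the $G\times G$-isotypic summands of $\cE$, we see that the class
of $C$ is zero. Every bounded complex $A$ of finitely generated $\Lambda$-modules is perfect. Hence
the cone $C\lotimes_\Lambda A$ of the unit $A\to\Phi\Psi A$ has finite-dimensional cohomology, whose
class in the representation ring of $G$ is zero.

Let $\cV_\rho=\homm_G(\rho,\cV)$, and let $S_\rho$ be the simple module $\rho$ placed at the origin.
Taking $A=S_{\rho'}$ gives
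\begin{align}\label{eqn-basis}
\chi(\cV_\rho\otimes\Psi S_{\rho'})=\delta_{\rho\rho'} .
\end{align}
If $J\in D(Y)$ is supported on $F$, then $\chi(\mathcal U\otimes J)$ is a linear function of
$\ch(\mathcal U|_F)\in H^\bullet(F,\mathbb Q)$, by d\'evissage and Riemann--Roch on $F$ \cite{BFM}. So
by \eqref{eqn-basis} the classes $\ch(\cV_\rho|_F)$ are linearly independent. By Step 2 they form a
basis.

Now take $A=\Phi K$. By Proposition \ref{prop-split} we have $\Psi\Phi K=K\oplus J$, where
$J=\mathbf Rp_{2*}(Q'\otimes p_1^*K)$ is supported on $F$, and the cone of the unit is $\Phi J$. Thus
$\chi(\cV_\rho\otimes J)=0$ for all $\rho$. As the $\ch(\cV_\rho|_F)$ span,
$\chi(\mathcal U\otimes J)=0$ for all $\mathcal U$. This is the claim.

\medskip
\emph{Step 4: The Hilbert polynomial of $Q'$ is not zero.}

Let $W$ be a component of $Z$ of codimension $c$, with $l$ and $m$ as in \eqref{eqn-range}. By (B),
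$c\ge n-2l$ and $c\ge2m-n$. By Lemma \ref{lem-acyclic}(2), $m-l\ge c$. So all three are equalities.
The same lemma, applied to $Q$, shows that at the generic point of $W$ the complex $Q'$ is a module of
some length $\mu_W>0$, placed in degree $-l=(c-n)/2$. This degree depends only on $c$.

Take $c$ minimal and let $L$ be an ample line bundle on $Y$. The coefficient of $j^{2n-c}$ in the
polynomial $\chi(Q'\otimes(L^j\boxtimes L^j))$ is
\[
\frac{(-1)^{(n-c)/2}}{(2n-c)!}\sum_{\codim W=c}\mu_W\deg_{L\boxtimes L}W\neq0 .
\]
This contradicts Step 3.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-fibre}]
The conditions are necessary because $\cF_y=\Phi(\cO_y)$. Conversely, $\codim N_j\ge n-2k$ for all
$j$. This gives (B), and it gives (A) for $j>k$. By \eqref{eqn-zk}, $N_k$ misses $\Delta$. So Theorem
\ref{thm-main} applies.
\end{proof}

\begin{lemma}\label{lem-simple}
If $n=3$ and the fibres of $\cF$ are simple and pairwise non-isomorphic, then {\rm(A)} holds.
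\end{lemma}

\begin{proof}
Only $k=0$ needs checking. Consider the pairs $(y_1,y_2)$ admitting a non-zero, non-invertible map
$\cF_{y_1}\to\cF_{y_2}$. They form the image of a closed subset of the projectivisation of $P^0$, and
hence a closed set. By hypothesis this set contains $N_0$ and misses $\Delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-three}]
Condition (A) holds by Lemma \ref{lem-simple}. Condition (B) can fail only on a component of $N_0$ of
codimension $2$. Such a component is a product $E\times E'$ of surfaces in one fibre of $\pi$, and they
are disjoint by (A). By semicontinuity $G\text{-}\homm(\cF_y,\cF_{y'})\ne0$ at every point of it, which
we have excluded.
\end{proof}

\section{Indecomposable families in dimension three}\label{sec-three}

From now on $X=V/G$ and $G$ is abelian, acting diagonally. The weight spaces of a constellation are
then one-dimensional, so a constellation is indecomposable if and only if it is simple.

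\subsection{Height functions}\label{subsec-heights}

Let $M\subset\Z^n$ be the lattice of invariant Laurent monomials. It contains
$\mathbf 1=(1,\dots,1)$. Every crepant resolution $Y$ is toric (\cite{Yam1}, \S3.3), and so is given by
a unimodular triangulation $\Sigma$ of the junior simplex $\{v_i\ge0,\ \sum v_i=1\}$. Write $E_v$ for
the divisor of a vertex $v$ of $\Sigma$.

We restate the description of gnat-families in \cite{LogN}. Over the open torus we may identify $\cV$
with $\C[x_1^{\pm1},\dots,x_n^{\pm1}]$. Each monomial $x^m$ is then a rational section of an eigenbundle
$\cV_m$ of $\cV$. Let $h_v(m)\in\Z$ be its order along $E_v$, so that
$\cV_m\simeq\cO(\sum_v h_v(m)E_v)$. These \emph{height functions} satisfy
\begin{align}\label{eqn-height}
h_v(m+\mu)=h_v(m)+\langle v,\mu\rangle\ \ (\mu\in M),\qquad h_v(m+e_i)\ge h_v(m).
\end{align}
The map $x_i\colon\cV_m\to\cV_{m+e_i}$ vanishes to order $h_v(m+e_i)-h_v(m)$ along $E_v$. Conversely,
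any functions satisfying \eqref{eqn-height} define a gnat-family, as a subsheaf of the constant sheaf
$\C(V)$.

For $m,m'\in\Z^n$ let $\Sigma_{m,m'}$ be the full subcomplex of $\Sigma$ on the vertices with
$h_v(m')<h_v(m)$. By \eqref{eqn-height} and the formula for the cohomology of a toric line bundle
(\cite{CLS}, Theorem 9.1.3), $H^i(Y,\cE)$ is a direct sum of reduced cohomology groups
$\tilde H^{i-1}(\Sigma_{m,m'},\C)$.

\subsection{Lattice paths}

A \emph{lattice path} is a sequence in $\Z^n$ with steps $\pm e_i$.

\begin{lemma}\label{lem-path}
Suppose that the fibres of $\cF$ are indecomposable. Let $\tau$ be a maximal simplex of $\Sigma$, let $v$
be a vertex of $\tau$, and let $m\in\Z^n$. There is an infinite lattice path from $m$ along which the
heights of the other vertices of $\tau$ are constant, while $h_v$ runs monotonically through all the
integers $\ge h_v(m)$. The same holds with $\le$ in place of $\ge$.
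\end{lemma}

\begin{proof}
Consider $h_\tau=(h_w)_{w\in\tau}\colon\Z^n\to\Z^n$. As $\tau$ is unimodular, its fibres are the
$M$-translates of $B=h_\tau^{-1}(0)$. On the chart of $\tau$, with coordinates $t_w$, the monomials $x^b$
for $b\in B$ are a basis of $\cV$. The element $x_i$ sends $x^b$ to $t^{h_\tau(b+e_i)}$ times a basis
vector.

The fibre at the origin of the chart is therefore a direct sum over the path components of $B$. So $B$ is
path connected. Next, $h_\tau(b+e_i)$ is the unit vector of $v$ for some $b\in B$ and some $i$. Otherwise
the family would be constant to first order along the $t_v$-axis, and $\Phi$ would kill a non-zero element
of $\ext^1(\cO_0,\cO_0)$, contrary to Proposition \ref{prop-split}. Thus every fibre of $h_\tau$ is
connected, and fibres over adjacent points are joined by a step. The lemma follows.
\end{proof}

\subsection{Level curves}

We use the following remark twice. Let $(a_i)$ and $(b_i)$ be cyclic sequences of vectors in a Euclidean
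plane such that
\begin{align}\label{eqn-polygons}
\langle a_i,b_i\rangle>0\quad\text{and}\quad\langle a_{i+1},b_i\rangle>0\quad\text{for all }i.
\end{align}
Then the closed polygons $(a_i)$ and $(b_i)$ avoid the origin and have the same winding number about it.
Indeed, if we traverse their edges alternately, the two moving points always have positive inner product.

\begin{proof}[Proof of Theorem \ref{thm-three}]
Clearly (1) implies (2). Granted that (3) implies (1), Lemmas \ref{lem-simple} and \ref{lem-normal} and
Proposition \ref{prop-near} show that (2) implies (3). So assume (3). By Proposition \ref{prop-split} it is
enough to show that each $\Sigma_{m,m'}$ is empty or contractible.

Put $g(v)=h_v(m')-h_v(m)$. Call an edge $vw$ of $\Sigma$ \emph{mixed} if $g(v)<0\le g(w)$. A triangle has no
mixed edges or two, and in the latter case we join their midpoints. This gives a polygonal curve $\gamma$
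separating the vertices with $g<0$ from the others. The negative side retracts onto $\Sigma_{m,m'}$. So we
need only show that $\gamma$ is empty or a single arc.

\medskip
\emph{Step 1: The curve $\gamma$ has at most two endpoints.}

The number of endpoints is even, so it suffices to show that $g$ is monotone along each side of the junior
triangle. Take the side $v_3=0$, and consecutive vertices $v,w$ on it with $w_1>v_1$. By \eqref{eqn-height}
the function $u=h_w-h_v$ is invariant under $e_3$ and $\mathbf 1$. It is thus a function of the difference
$j$ of the first two coordinates, and $u(j)-(w_1-v_1)j$ is bounded. From any point, Lemma \ref{lem-path}
gives a path along which $u$ is non-decreasing and unbounded. Along it $j$ tends to $+\infty$ in steps of at
most one. Hence $u(j+1)\ge u(j)$. It follows that $g(w)-g(v)=u(m')-u(m)$ is zero or has the sign of
$j(m')-j(m)$, whichever edge $vw$ of the side we take.

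\medskip
\emph{Step 2: The curve $\gamma$ has no closed component.}

Suppose that a closed component crosses the mixed edges $v_iw_i$ in cyclic order. Let $\tau_i$ be the
triangle containing the $i$-th and $(i+1)$-st of them. The plane $\Pi=\mathbb R^3/\mathbb R\mathbf 1$ is
tiled by triangles whose edges are the images of the lattice steps. The function $u_i=h_{w_i}-h_{v_i}$
descends to the vertices of this tiling, and we extend it affinely over each tile. The vector
$\xi_i=w_i-v_i$ is a linear form on $\Pi$. By \eqref{eqn-height} there is a constant $c$ with
$|u_i-\xi_i|\le c$ for all $i$. Since the edges are mixed,
\[
u_i(m')>u_i(m).
\]

Fix an integer $N\ge2c$. The two mixed edges of $\tau_i$ share either $w_i$ or $v_i$. Use Lemma
\ref{lem-path} to raise $h_{w_i}$ by $N$ in the first case, and to lower $h_{v_i}$ by $N$ in the second. We
get a path $\alpha_i$ in $\Pi$ from $m'$ to a point $q_i$, along which both $u_i$ and $u_{i+1}$ increase
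monotonically by $N$. On the segment $[q_{i-1},q_i]$ we have $\xi_i\ge u_i(m')+N-c$. Every point $q$ of it
therefore satisfies
\begin{align}\label{eqn-segment}
u_i(q)\ge u_i(m')\qquad\text{and}\qquad \xi_i(q-m)>0 .
\end{align}

The loop formed by $\alpha_{i-1}$, this segment and the reverse of $\alpha_i$ lies in the region
$u_i>u_i(m)$. By Lemma \ref{lem-path}, $m$ is joined to infinity within the region $u_i\le u_i(m)$. So the
loop has winding number zero about $m$. On adding these loops the paths $\alpha_i$ cancel. Hence the polygon
$(q_i-m)$ has winding number zero about the origin. Identify $\Pi$ with its dual. By \eqref{eqn-segment} and
\eqref{eqn-polygons}, the polygon $(\xi_i)$ has winding number zero as well.

On the other hand, let $\nu_i$ be the unit normal to $\gamma$ in $\tau_i$ which points to the side $g\ge0$.
It has positive inner product with $\xi_i$ and with $\xi_{i+1}$. By \eqref{eqn-polygons} again, $(\xi_i)$ has
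the same winding number as $(\nu_i)$. This is the turning number of a simple closed polygon, which is $\pm1$.
We have a contradiction.
\end{proof}

\section{Sharp examples}\label{sec-examples}

In this section we prove Theorem \ref{thm-sharp}. Adding a trivial summand $\C^t$ to $V$ multiplies $Y$,
$Y\times_XY$ and $M_\theta$ by $\C^t$. It tensors the $\ext$ groups over each point of $\C^t$ with
$\bigwedge^\bullet\C^t$. So it is enough to treat the case $n=2r$, where $r=k+1$.

\subsection{The group}

Give $V=\C^r\oplus\C^r$ the coordinates $x_1,\dots,x_r,z_1,\dots,z_r$ and set
\[
G=\{(\lambda\id,\mu\id)\;|\;\lambda^{3r}=\lambda^r\mu^r=1\}\subset\gsl(V).
\]
This group has order $3r^2$ and commutes with $\Gamma=\gl_r\times\gl_r$. The bidegree of monomials identifies
its characters with $\Z^2/L$, where $L$ is spanned by $(r,r)$ and $(3r,0)$.

\subsection{The resolution}

Let $V_1$ be the coordinate plane with coordinates $x=x_1$ and $z=z_1$, and put $\xi=x^r$, $\zeta=z^r$. The
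quotient $V_1/G=\operatorname{Spec}\C[\xi^3,\xi\zeta,\zeta^3]$ is an $A_2$ singularity. Let $S$ be its minimal
resolution. The $\Gamma$-translates of $V_1$ form a vector bundle over $\PP=\PP^{r-1}\times\PP^{r-1}$. Dividing
it by $G$ and resolving each fibre minimally, we obtain a smooth $\Gamma$-variety $Y\to\PP$ with fibre $S$. It is
projective and birational over $X$.

In toric terms, put
\[
v_c=\tfrac1{3r}(c,\dots,c;\ 3-c,\dots,3-c),\qquad c=0,1,2,3 .
\]
A maximal cone of $Y$ is spanned by $v_c$, $v_{c+1}$ and all but one of the basis vectors of each $\C^r$. All
these vectors lie in the junior simplex, so $Y$ is crepant. Write $E_c$ for the divisor of $v_c$. Then
$\pi^{-1}(0)=E_1\cup E_2$, so $\dim Y\times_XY=2n-2=n+2k$. The exceptional curves of $S$ are $C_1=E_1\cap S$ and
$C_2=E_2\cap S$.

\subsection{The family}

Define functions on $\Z^2$ and shifts by
\[
\eta_c(a,b)=\Big\lfloor\frac{c\lfloor a/r\rfloor+(3-c)\lfloor b/r\rfloor}{3}\Big\rfloor,
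\qquad s_0=s_1=(0,0),\quad s_2=s_3=(r-1,1).
\]
For $m\in\Z^n$ of bidegree $d$ set $h_{v_c}(m)=\eta_c(d-s_c)$. At every other vertex $v$ set
$h_v(m)=\langle v,m\rangle$. These functions satisfy \eqref{eqn-height}, so they define a gnat-family $\cF$. A
semi-invariant rational function is a section of $\cV$ when it is regular along every prime divisor other than the
$E_c$, and has at least a prescribed order along each $E_c$. Since $\Gamma$ preserves the $E_c$, the family is
$\Gamma$-equivariant.

For $y\in S$ the coordinates other than $x$ and $z$ act on $\cF_y$ by zero. So $\cF_y$ is a $\Z^2/L$-graded
$\C[x,z]$-module. The function $\eta_1$ vanishes on $[0,3r)\times[0,r)$ and $\eta_2$ vanishes on
$[0,r)\times[0,3r)$. Both rectangles are fundamental domains for $L$. Hence for $y$ in the open torus orbit of
$C_c$ we have $\cF_y\simeq\C[x,z]/I_y$, with generator in degree $s_c$, where
\begin{align}\label{eqn-ideals}
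I_y=(\xi\zeta,\ \zeta-\lambda\xi^2)\ \text{ if }c=1,\qquad
I_y=(\xi\zeta,\ \xi-\lambda\zeta^2)\ \text{ if }c=2 .
\end{align}
Here $\lambda\in\C^*$ is the coordinate of $y$ on the orbit.

\subsection{Orthogonality}

Because only $x$ and $z$ act on the fibres over $S$, the complex $P$ splits there:
\begin{align}\label{eqn-pij}
P|_{S\times S}=\bigoplus_{0\le i,j<r}P_{ij}[-i-j]^{\oplus\binom{r-1}i\binom{r-1}j}.
\end{align}
Each $P_{ij}$ is a Koszul complex for $x$ and $z$, in degrees $0,1,2$. The zeroth cohomology of its fibre at
$(y,y')$ is the space of $\C[x,z]$-linear maps $\cF_y\to\cF_{y'}$ of degree $(i,j)$. It is exact outside the diagonal
$\Delta_S$ and the four surfaces $C_c\times C_{c'}$. By Lemma \ref{lem-acyclic} it resolves a Cohen--Macaulay sheaf
whose support is a union of some of these five surfaces. A surface occurs exactly when there is a non-zero map of
degree $(i,j)$ at its general point.

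\begin{lemma}\label{lem-homs}
The surface $C_c\times C_{c'}$ lies in $\supp P_{ij}$ if and only if $(c,c';i,j)$ is $(1,2;r-1,0)$ or $(2,1;0,r-1)$.
\end{lemma}

\begin{proof}
Let $(y,y')$ be general in $C_c\times C_{c'}$. A map of degree $(i,j)$ is an element of $\C[x,z]/I_{y'}$ which is killed
by $I_y$ and has degree $d=s_c-s_{c'}+(i,j)$. Put $w=\xi$ if $c'=1$ and $w=\zeta$ if $c'=2$. The ring $\C[x,z]/I_{y'}$ is
free over $\C[w]/(w^3)$ on the monomials $x^az^b$ with $0\le a,b<r$. Its part of degree $d$ is spanned by a single
$x^az^bw^e$, where $e\in\{0,1,2\}$ and
\[
e\equiv c'\big(\lfloor d_1/r\rfloor-\lfloor d_2/r\rfloor\big)\pmod 3 .
\]
By \eqref{eqn-ideals} the image of $I_y$ is $(w^2)$ if $c=c'$, and $(w)$ otherwise.

If $c=c'$, both floors vanish, so $e=0$ and there is no map. If $c\ne c'$, a map exists exactly when $e=2$. For
$(c,c')=(2,1)$ we have $d=(r-1+i,1+j)$. The floors lie in $\{0,1\}$ and must be $(0,1)$, which means $(i,j)=(0,r-1)$. For
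$(c,c')=(1,2)$ we have $d=(i+1-r,j-1)$. The floors lie in $\{-1,0\}$ and must be $(0,-1)$, which means $(i,j)=(r-1,0)$.
\end{proof}

Both exceptions have $i+j=k$. So $N_k\neq\emptyset$ and $\Phi$ is not an equivalence.

When $i+j<k$, the Cohen--Macaulay sheaf resolved by $P_{ij}$ is supported on $\Delta_S$. Over the free orbits it is a line
bundle on $\Delta_S$, so it is one everywhere. The fibres of $P_{ij}$ thus have cohomology of dimensions $1,2,1$ on
$\Delta_S$ and are exact elsewhere. By \eqref{eqn-pij} and \eqref{eqn-zk}, the set $Z_j$ misses $S\times S$ for every $j<k$.

Now $Z_j$ is a closed $\Gamma$-invariant subset of $Y\times_XY$. If it were non-empty, then by scaling it would meet
$\pi^{-1}(0)\times\pi^{-1}(0)$. The image of this intersection in $\PP\times\PP$ would be closed and invariant. It would
therefore contain the unique closed orbit, which is the diagonal, and so $Z_j$ would meet $S\times S$. Hence
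\begin{align}\label{eqn-empty}
Z_j=N_j=\emptyset\quad\text{for }j<k .
\end{align}
Finally, $\codim N_k\ge2=n-2k$. A strict inequality would make $\Phi$ an equivalence by Theorem \ref{thm-main}. This proves
the first part of Theorem \ref{thm-sharp}.

\subsection{Theta stability}

Let $r\ge2$. Recall that a constellation is $\theta$-stable if $\theta$ vanishes on it and is positive on its proper
non-zero submodules. For generic $\theta$ there is a fine moduli scheme $M_\theta$ of these (\cite{King}, \cite{CI}).

Let $y_0,y_1,y_2$ be the torus-fixed points of $S$, with $y_c\in E_c\cap E_{c+1}$. The module $\cF_{y_c}$ has a basis indexed
by the $3r^2$ bidegrees at which $h_{v_c}=h_{v_{c+1}}=0$. The variables $x$ and $z$ act by unit steps within this set. We
single out six characters, whose representatives in the three sets are:
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
 & $y_0$ & $y_1$ & $y_2$\\ \hline
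$A$ & $(0,0)$ & $(2r,-r)$ & $(r,r)$\\
$B$ & $(r-1,1)$ & $(r-1,1)$ & $(r-1,1)$\\
$D$ & $(2r-1,0)$ & $(2r-1,0)$ & $(r-1,2r)$\\
$A'$ & $(3r-1,r-1)$ & $(r-1,2r-1)$ & $(r-1,2r-1)$\\
$B'$ & $(2r-2,0)$ & $(4r-2,-r)$ & $(2r-2,3r)$\\
$D'$ & $(3r-2,r-1)$ & $(3r-2,r-1)$ & $(2r-2,3r-1)$\\ \hline
\end{tabular}
\end{center}
Write $[U,U']$ for the lattice rectangle with lower left corner $U$ and upper right corner $U'$. The set for $y_0$ is $[A,A']$
and the set for $y_2$ is $[B,B']$. The set for $y_1$ is
\begin{align}\label{eqn-five}
[B,A']\cup[B,D']\cup[D,D']\cup[A,D']\cup[A,B'],
\end{align}
since both heights vanish on this union and it has $3r^2$ elements.

Let the same letters denote the multiplicities of these characters in a submodule, and put $\theta=A'+B'+3D'-2A-2B-D$. At
$y_0$, $y_1$ and $y_2$ respectively we write
\begin{align*}
\theta&=(A'-A)+(B'-A)+2(D'-B)+(D'-D),\\
\theta&=(A'-B)+(D'-B)+(D'-D)+(D'-A)+(B'-A),\\
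\theta&=(B'-B)+(A'-B)+2(D'-A)+(D'-D).
\end{align*}
Each bracket compares the two corners of a rectangle inside the relevant set, so it is non-negative. At $y_0$ and $y_2$ the
first bracket is $1$ on every proper non-zero submodule. At $y_1$, if all five brackets vanish, then the six multiplicities
agree. By \eqref{eqn-five} the submodule is then zero or everything. So these three fibres are $\theta$-stable.

The locus of non-stable fibres is closed and $\Gamma$-invariant. If non-empty it would meet $S$ and contain one of the $y_c$.
So all the fibres are stable, and they remain so after a small generic perturbation of $\theta$.

Now let $k\ge2$. The classifying map $Y\to M_\theta$ is proper. It is injective since $N_0=\emptyset$, and injective on tangent
spaces since $\Phi$ is faithful. So it is a closed immersion. By \eqref{eqn-empty} the tangent spaces $\gext^1(\cF_y,\cF_y)$ of
$M_\theta$ along $Y$ have dimension $n$. Hence $Y$ is a connected component of $M_\theta$.

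It remains to see that $M_\theta$ is connected. Let $\mathcal G$ be a stable constellation. Its pushforwards under pairs of
$r\times r$ matrices, invertible or not, are constellations. They are stable for an open, and hence connected, set of pairs. The
weight spaces of $\mathcal G$ are one-dimensional. So $\mathcal G$ has the same graded submodules over the ring generated by one
general linear combination of the $x_i$ and one of the $z_j$. Thus some stable pushforward of $\mathcal G$ is a constellation on
the plane $V_1$. For any finite subgroup of $\gl_2(\C)$ and any generic $\theta$, the moduli scheme of stable constellations on
the plane is smooth and connected (\cite{Ish}, \S2.3). In our case it contains $S$. So $\mathcal G$ lies in the connected
component $Y$, and the proof of Theorem \ref{thm-sharp} is complete. \qed

\end{document}
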